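\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage[margin=1.05in]{geometry}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\m}{\mathfrak m}
\newcommand{\fkn}{\mathfrak n}
\newcommand{\fkp}{\mathfrak p}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Soc}{\operatorname{Soc}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Frac}{\operatorname{Q}}
\title{The Cohen--Macaulay type and traces of canonical powers}
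\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a one-dimensional Cohen--Macaulay local ring $(R,\m)$ with a canonical
fractional ideal $K$, Hoang and Matsuoka introduced the supremum $\sigma(R)$
of the integers $j$ such that the trace of $K^j$ contains $\m$. They
described the rings with $\sigma(R)=v-1$, where $v$ is the embedding
dimension, and showed that these rings have type two. We determine the
possible values of the type $r$ for every $v$ and every finite positive
value of $\sigma(R)$. If $\sigma(R)\ge v-3$, they are exactly the integers
with $2\le r\le v+1-\max\{\sigma(R),2\}$. If $\sigma(R)\le v-4$, every
$r\ge2$ occurs. We also extend the description of $\m$ and of the
multiplicity from $\sigma(R)=v-1$ to the range $\sigma(R)\ge v/2$, which is
optimal. In particular, a one-dimensional nearly Gorenstein ring of
embedding dimension four and type at least four is almost Gorenstein.
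\end{abstract}
\maketitle

\section{Introduction}

The trace of the canonical module of a Cohen--Macaulay local ring is the
unit ideal exactly when the ring is Gorenstein. Herzog, Hibi, and Stamate
\cite{HHS19} call the ring nearly Gorenstein when this trace contains the
maximal ideal. In dimension one, the almost Gorenstein rings of Barucci and
Fr\"oberg \cite{BF97} and of Goto, Matsuoka, and Phuong \cite{GMP13} have
this property \cite[Proposition~6.1]{HHS19}. Hoang and Matsuoka \cite{HM26}
recently defined an index that stratifies the nearly Gorenstein rings which
are not almost Gorenstein. The purpose of this paper is to determine how
their index constrains the Cohen--Macaulay type.

We work in the following setting.

\begin{notation}\label{not:base}
The ring $(R,\m,k)$ is Cohen--Macaulay, local, and of dimension one, with
total quotient ring $\Frac(R)$ and integral closure $\overline R$. We assume
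that $R$ has a canonical module $K$ with $R\subseteq K\subseteq\overline R$,
and we put $S=R[K]$. The symbols $\mu(-)$ and $\ell(-)$ denote the minimal
number of generators and the length over $R$. We write $e$ for the
multiplicity of $R$, $v=\mu(\m)$ for its embedding dimension, and $r=\mu(K)$
for its type. The trace of $K^j$ is $\tr(K^j)=(R:K^j)K^j$, where colons are
taken in $\Frac(R)$, and
\[
 \sigma(R)=\sup\{j\ge0\mid\tr(K^j)\supseteq\m\}.
\]
\end{notation}

The ring $R$ is nearly Gorenstein when $\sigma(R)\ge1$. By
\cite[Proposition~1.2]{HM26}, it is almost Gorenstein if and only if
$\sigma(R)=\infty$, and otherwise $\sigma(R)\le v-1$. The main theorem of
Hoang and Matsuoka \cite[Theorem~1.3]{HM26} concerns the extreme case
$\sigma(R)=v-1$. It shows that there are then $a\in\m$ and $u\in K$ with
\[
 K=R+Ru,\qquad \m=aK^{v-1},\qquad r=2,\qquad e\equiv3\pmod{v-1}.
\]
For numerical semigroup rings with $\sigma(R)=v-2\ge2$, they conjectured
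that $r\le3$, with equality exactly when $K^{v-2}\cong\m$
\cite[Conjecture~4.7]{HM26}. The closest earlier bounds on the type also
concern numerical semigroup rings. For $v=4$, the inequality $r\le3$ was
proved by Moscariello \cite{Mos16} in the almost Gorenstein case and by
Moscariello and Strazzanti \cite[Theorem~2.4]{MS21} in the nearly Gorenstein
case. Zhang \cite{Zha26} has since found the Betti sequences of those rings
in the latter class which are not almost Gorenstein.

Our main theorem lists all triples $(v,\sigma(R),r)$ with
$1\le\sigma(R)<\infty$.

\begin{theorem}\label{thm:main}
For positive integers $v$, $q$, and $r$, the following conditions are
equivalent.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Some ring $R$ as in Notation~\ref{not:base} has embedding dimension
      $v$, type $r$, and $\sigma(R)=q$.
\item $r\ge2$, and either $q\le v-4$ or $r\le v+1-\max\{q,2\}$.
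\end{enumerate}
In this case $R$ can be chosen reduced, with any prescribed infinite residue
field.
\end{theorem}

Thus the type is at most $2$, $3$, $4$ when $\sigma(R)\ge1$ equals $v-1$,
$v-2$, $v-3$, respectively. The pattern stops there: for $\sigma(R)=v-4$
there is no bound, however large $\sigma(R)$ is. For $v=4$, the theorem says
that a nearly Gorenstein ring which is not almost Gorenstein has type at
most three. This part of \cite[Theorem~2.4]{MS21} therefore needs no
semigroup hypothesis.

The structural part of the theorem of Hoang and Matsuoka extends much
further than the bound on the type.

\begin{theorem}\label{thm:structure}
Under Notation~\ref{not:base}, suppose that $q=\sigma(R)$ is finite and
$v\le2q$. Put $h=\ell(\m K/\m)$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item If $k$ is infinite, then for a suitable choice of $K$ there are
      $u\in K$ and a reduction $(a)$ of $\m$ such that $a,au,\ldots,au^q$
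      are part of a minimal system of generators of $\m$ and
\[
 K^2=K+Ru^2,\qquad \m K=\m+\m u,\qquad
 \m=(a,au,\ldots,au^q)+(R:K^{q+1}).
\]
\item $\mu(K^j)=r+j-1$ for $1\le j\le q$.
\item $e\ge qh+r+1$, with equality if and only if $K^q\cong\m$.
\item If $K^q\cong\m$, then $r=v-q+1$ and $e\equiv r+1\pmod q$. Conversely,
      if $r=v-q+1$, $q\ge v-3$, and the ring $\m:\m$ is local, then
      $K^q\cong\m$.
\end{enumerate}
\end{theorem}

For $q=v-1$, the elements $a,\ldots,au^q$ generate $\m$, and we recover the
description of $\m$, the type, and the congruence recalled above.
Example~\ref{ex:range} shows that $v\le2q$ cannot be weakened to $v\le2q+1$.
The conjecture of Hoang and Matsuoka and its analogue for $\sigma(R)=v-3$
are special cases of the two theorems; see Corollary~\ref{cor:semigroup}.

Section~2 contains an identity that computes the type from any two-generated
fractional ideal, and reduces the problem to the case where $\m/(R:K)$ is
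cyclic. Section~3 treats that case and proves Theorem~\ref{thm:structure}
and the bound in Theorem~\ref{thm:main}. In Section~4 we construct rings
with all the admissible invariants. We end with two examples and a question.

\section{Duality and the choice of a canonical ideal}

In this section and the next, we assume that $q=\sigma(R)$ is finite and
positive. Then $R$ is not Gorenstein, so $r\ge2$ and $v\ge3$. Also
$\m K\ne\m$, since otherwise every $\tr(K^j)$ would contain $\m$. As $S$ is
a finite $R$-algebra, $R\cap\m S=\m$, and hence $\m K\not\subseteq R$.

A fractional ideal means a finitely generated $R$-submodule of $\Frac(R)$
containing a regular element. For such a module $M$, put $M^\vee=K:M$. We
have $(MN)^\vee=M^\vee:N$, and canonical duality \cite{HK71} gives
\[
 K^\vee=R,\qquad M^{\vee\vee}=M,\qquad
 \ell(M/N)=\ell(N^\vee/M^\vee)\quad(N\subseteq M).
\]
Recall also that $\ell(M/aM)=\ell(R/aR)$ for every regular element $a\in R$.
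Put
\[
 B=\m:\m=R:\m,\qquad I_j=R:K^j=(K^{j+1})^\vee\quad(j\ge0).
\]

\begin{lemma}\label{lem:basic}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $B^\vee=\m K$, $\m^\vee=KB=K+B$, $\ell(B/R)=r$, and
      $\mu(B)=\mu(KB)=r+1$.
\item For $j\ge1$, both $I_j$ and $K^{j+1}$ are $B$-modules. Moreover,
      $I_jK^j=\m$ for $1\le j\le q$.
\item If $N\subseteq\m$ is an ideal and $\m/N$ is cyclic, then $\mu(N)\le v$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We have $(\m K)^\vee=R:\m=B$, so $\ell(B/R)=\ell(K/\m K)=r$. Then
$(KB)^\vee=R:B=\m$, so $\ell(KB/K)=1$. Since $R\not\subseteq\m K$, duality
gives $B\not\subseteq K$, whence $KB=K+B$. The numbers of generators follow
from $\m B=\m$.

(2) For $j\ge1$, the ideal $I_j$ is proper, so
$I_jK^j\subseteq R\cap\m S=\m$. Thus $I_j=\m:K^j$ is a $B$-module, and so is
its dual $K^{j+1}$. For $j\le q$, the inclusion $I_qK^{q-j}\subseteq I_j$
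gives $\m=I_qK^q\subseteq I_jK^j$.

(3) The ideal $N$ contains $v-1$ members of a minimal system of generators
of $\m$, and the quotient of $R$ by these elements is a principal ideal ring.
\end{proof}

All our bounds on the type rest on part (3) of the next lemma. After
multiplying by $a$, that part applies to every $\Phi=Ra+Rb$ with $a$ a unit
of $\Frac(R)$.

\begin{lemma}\label{lem:two}
Let $\Phi=R+Rw$ with $w\in\Frac(R)$. For a fractional ideal $M$, put
$\delta_\Phi(M)=\ell(\Phi M/M)$. Then the following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\delta_\Phi(M)=\ell(M/(M:\Phi))=\delta_\Phi(M^\vee)$.
\item $\mu(\Phi M)-\mu(M)=\delta_\Phi(M)-\delta_\Phi(\m M)$.
\item $\mu(\Phi K)+\mu(\Phi B)=2r+\mu(\Phi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Multiplication by $w$ induces $M/(M:\Phi)\cong\Phi M/M$, and
$M:\Phi=(\Phi M^\vee)^\vee$. This proves (1). For (2), compute
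$\ell(\Phi M/\m M)$ through $M$ and through $\m\Phi M$. Now (1), (2), and
Lemma~\ref{lem:basic}(1) give
\[
 \mu(\Phi K)-r=\delta_\Phi(R)-\delta_\Phi(B),\qquad
 \mu(\Phi B)-(r+1)=\delta_\Phi(B)-\delta_\Phi(\m).
\]
The right-hand sides add up to
$\delta_\Phi(R)-\delta_\Phi(\m)=\mu(\Phi)-1$, which proves (3).
\end{proof}

For the rest of this section, assume that $k$ is infinite. Elements of a
finitely generated module $M$ are called \emph{general} if the tuple of
their classes in $M/\m M$ lies in a suitable nonempty Zariski open set. Since
$I_qS=\m S$, a general element of $I_q$ generates a reduction of $\m$; in
particular, it is regular. A general $\kappa\in K$ is a unit of the
semilocal ring $S$. For such a unit, $\kappa^{-1}K$ is another choice of $K$
in Notation~\ref{not:base}, and $R:\kappa^{-1}K=\kappa I_1$. This
replacement does not change $\ell(\m K/\m)=\ell(S/\m)-\ell(S/\m K)$.

We need a familiar fact from linear algebra (cf.\ \cite{Fla62}).
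\begin{enumerate}[label=$(*)$]
\item In a vector space of linear maps between two finite-dimensional
$k$-spaces, let $\varphi$ have maximal rank. Then every member $\psi$ maps
$\ker\varphi$ into the image of $\varphi$.
\end{enumerate}
Indeed, otherwise $\varphi+\lambda\psi$ would have larger rank for all but
finitely many $\lambda\in k$.

\begin{proposition}\label{prop:choice}
Suppose that there is no unit $\kappa\in K$ of $S$ for which
$\m/(R:\kappa^{-1}K)$ is cyclic. Then $v\ge2q+1$. If in addition $v\le q+3$,
then $q\le2$ and $r\le v-1$.
\end{proposition}
\begin{proof}
Put $I=I_q$ and $V=\m/\m^2$, and write $[N]$ for the image in $V$ of an
ideal $N\subseteq\m$. Multiplication induces a multilinear map
$I/\m I\times(K/\m K)^q\to V$ whose image spans $V$. For $0\le i\le q$, let
\[
 f(i)=\max\{\dim_k[IK^i\kappa_{i+1}\cdots\kappa_q]\mid
            \kappa_{i+1},\ldots,\kappa_q\in K\}.
\]
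The maximum is attained by general elements. Put $d_i=f(i)-f(i-1)$. We have
$f(0)\ge1$ and $f(q)=v$. The hypothesis gives $d_q\ge2$, because
$IK^{q-1}\kappa\subseteq\kappa I_1$.

Let $1\le i<q$ and suppose that $d_{i+1}\ge2$. We show that $d_i\ge2$.
Choose general $\kappa,\kappa',\kappa_{i+2},\ldots,\kappa_q\in K$, and put
$\theta=\kappa_{i+2}\cdots\kappa_q$. For $w\in K$, multiplication by
$w\theta$ induces a linear map
\[
 \varphi_w\colon IK^i/\m IK^i\longrightarrow
 U=[IK^{i+1}\theta]/[IK^i\kappa\theta].
\]
The images of these maps span $U$, which has dimension $d_{i+1}$, and
$\varphi_{\kappa'}$ has maximal rank among them. Both $[IK^i\kappa\theta]$
and $[IK^i\kappa'\theta]$ contain $[IK^{i-1}\kappa\kappa'\theta]$, so
$\rank\varphi_{\kappa'}\le d_i$.

Assume that the image of $\varphi_{\kappa'}$ is a line $U_0$. Choose
$\eta\in IK^{i-1}$ and $w_1\in K$ with $\varphi_{\kappa'}(\eta w_1)\ne0$.
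For all $w\in K$ we have $\varphi_w(\eta w_1)=\varphi_{w_1}(\eta w)$. The
case $w=\kappa'$ shows that $\varphi_{w_1}$, whose rank is at most one, has
image $U_0$. Hence every $\varphi_w$ sends $\eta w_1$ into $U_0$. By $(*)$,
it also sends $\ker\varphi_{\kappa'}$ into $U_0$. Thus $U=U_0$, a
contradiction. Therefore
\begin{equation}\label{eq:rank}
 2\le\rank\varphi_{\kappa'}\le d_i.
\end{equation}
Descending induction gives $v\ge f(0)+2q\ge2q+1$.

Now suppose that $v\le q+3$, so that $q\le2$. Let $L=R\kappa+R\kappa'$ with
$\kappa,\kappa'\in K$ general. Then $\mu(L)=2$.

\smallskip
\emph{Case $q=2$.} Here $v=5$, $f(0)=1$, and $d_1=d_2=2$. By \eqref{eq:rank}
with $i=1$, we have $V=[IK\kappa]+[IK\kappa']$. Choose $a\in I$ with
$a\kappa\kappa'\notin\m^2$. The maps $I/\m I\to V$ given by multiplication
by $\kappa w$ $(w\in K)$ have rank at most $f(0)=1$. Hence $(*)$ yields
$[IK\kappa]=[aK\kappa]$, and likewise $[IK\kappa']=[aK\kappa']$. So
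$\m=aKL$. In particular, $a$ is regular, $\mu(LK)=v$, and
$\m K=aK^2L\subseteq\m L$. It follows that
$\mu(LB)=\ell(LB/\m K)\le\ell(KB/\m K)=r+1$. Lemma~\ref{lem:two}(3) gives
$2r+2\le v+r+1$, as required.

\smallskip
\emph{Case $q=1$.} Here $v\le4$ and $f(0)\le2$. Let $\Phi=Ra+Rb$ with
$a,b\in I$ general. If $\dim_k[aK]\ge v-1$, then Lemma~\ref{lem:basic} gives
$r+1=\mu(aKB)\le v$. We may therefore assume that $\dim_k[aK]\le2$, so that
$[aK]=[aL]$. Applying $(*)$ to the maps $K/\m K\to V$ given by the elements
of $I$, we get $V=[IL]$. As $[I\kappa]$ and $[I\kappa']$ have dimension at
most two, they equal $[\Phi\kappa]$ and $[\Phi\kappa']$. Thus
$\m=\Phi L=\Phi K$.

Replace $K$, $L$, $a$, $b$ by $\kappa^{-1}K$, $\kappa^{-1}L$, $\kappa a$,
$\kappa b$. Then $1$ is one of the two generators of $L$. We have
$\m K=\Phi KL=\m L$, so $\ell(K/L)=r-2$. Lemma~\ref{lem:two}(1) for
$a^{-1}\Phi$ gives $\ell(\Phi/aR)=\ell(\Phi K/aK)$, and hence
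\[
 \ell(R/\Phi)=\ell(K/\Phi K)=\ell(K/R)+1.
\]
The same lemma for $L$ gives $\ell(R/(R:L))=\ell(L/R)$. Since
$\Phi B\subseteq R:L$, we obtain $\ell(\Phi B/\Phi)\le\ell(K/L)+1=r-1$. On
the other hand, $\m\Phi B=\m\Phi$ and Lemma~\ref{lem:two}(3) show that
\[
 \ell(\Phi B/\Phi)=\mu(\Phi B)-\mu(\Phi)=2r-v.
\]
Therefore $r\le v-1$.
\end{proof}

\section{Proof of the structure theorem and of the bound}

Until the end of the proof of Proposition~\ref{prop:bound}, we assume that
$k$ is infinite and that $\m/I_1$ is cyclic. This module is nonzero because
$\m K\not\subseteq R$. We begin by choosing the elements $u$ and $a$.

\begin{lemma}\label{lem:u}
There are $u\in K$ and $a\in I_q$ such that $(a)$ is a reduction of $\m$,
\[
 \m=I_1+Rau^q,\qquad\text{and}\qquad K^{j+1}=K^j+Ru^{j+1}\quad(j\ge1).
\]
\end{lemma}
\begin{proof}
The Artinian ring $R/I_1$ has a principal maximal ideal, so its socle has
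length one. Since $(K+\m K^2)^\vee=R\cap(I_1:\m)$, we get
$\mu(K^2/K)=\ell(\Soc(R/I_1))=1$. Moreover, $K^3\ne K^2$ (cf.\
\cite[Theorem~3.12]{Kum22}). Otherwise $I_1=S^\vee$ would be an $S$-module,
and $\m=I_1K=I_1$.

The graded $k$-algebra $k\oplus\bigoplus_{j\ge1}K^j/(K^{j-1}+\m K^j)$ is
thus generated in degree one, has dimension one in degree two, and is
nonzero in degree three. Take $w_1,w_2,w_3$ of degree one with
$w_1w_2w_3\ne0$. Then $w_1w_2$ is a scalar multiple of $w_2w_3$, so
$w_3^2\ne0$. Consequently $K^2=K+Ru^2$ for general $u\in K$. The formula for
$K^{j+1}$ follows by induction, because
$u^{j+1}K\subseteq u^jK^2=u^jK+Ru^{j+2}$.

If $q\ge2$, then $\m=I_qK^q\subseteq I_1+I_qu^q$, so
$I_qu^q\not\subseteq I_1+\m^2$. If $q=1$, the same conclusion holds for
general $u$, since $I_1K=\m$. A general $a\in I_q$ now has the required
properties.
\end{proof}

Fix such $u$ and $a$, and put
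\[
 L=R+Ru,\qquad h=\ell(\m K/\m),\qquad M_j=K^jB\quad(j\ge0).
\]
Thus $M_0=B$, $M_1=KB$, and $M_j=K^j$ for $j\ge2$. Note that
$aM_q\subseteq\m$.

\begin{lemma}\label{lem:chain}
The following assertions hold.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $\m K=\m L$ and $\ell(\m/I_1)=h$.
\item The elements $a,au,\ldots,au^q$ are linearly independent in
      $\m/\m^2$, and $\m=aL^q+I_{q+1}$.
\item $M_j=M_{j-1}+Ru^j=LM_{j-1}$ and $\ell(M_j/M_{j-1})=h$ for
      $1\le j\le q$.
\item $aM_q\cap I_{q-j}=aM_j$ for $0\le j\le q$.
\item $\mu(M_j)=r+\max\{j,2\}-1$ for $0\le j\le q$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\delta=\delta_L$.

(1) Since $au^{q-1}\in I_1$, we have $I_1L=\m$. Hence $\m K=I_1KL=\m L$. In
particular $L\ne R$, and $\mu(L)=2$ because $1\notin\m L$. As $K^2=LK$,
Lemma~\ref{lem:two} gives
\[
 \ell(R/I_1)=\ell(K^2/K)=\delta(K)=\delta(R)=\delta(\m)+1=h+1.
\]

(2) For the independence we adapt the argument of \cite[Lemma~2.2]{HM26}.
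Suppose that $\sum_{i=0}^j\lambda_iau^i\in\m^2$, where $j\le q$,
$\lambda_i\in R$, and $\lambda_j$ is a unit. Multiplying by $u^{q-j}$, we
find $au^q\in I_1+\m^2S$. Then $\m\subseteq I_1+\m^2S$, so
$\m K\subseteq\m+\m^2S$. Thus $\m+\m^2S$ is an $S$-module and equals $\m S$.
Nakayama's lemma gives $\m S=\m$, a contradiction.

Let $1\le j\le q$ and $\xi\in I_j$. Then $\xi u^j\in\m=I_1+Rau^q$. After
subtracting from $\xi$ a multiple of $au^{q-j}\in I_j$, we have
$\xi u^j\in I_1$. Then $\xi u^{j+1}\in R$, so $\xi\in I_{j+1}$ by
Lemma~\ref{lem:u}. Hence $I_j=I_{j+1}+Rau^{q-j}$, and the formula for $\m$
follows.

(3) Given $w\in K$, choose $\lambda\in R$ with $(w-\lambda u)u\in K$. Then
$w-\lambda u$ lies in $L^\vee\subseteq(\m L)^\vee=(\m K)^\vee=B$. Thus
$M_1=K+B=M_0+Ru$. For $j\ge2$, the formula for $M_j$ follows from
Lemma~\ref{lem:u}.

By duality, $\ell(M_1/M_0)=\ell(\m K/\m)=h$. Multiplication by $u^{j-1}$
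maps $M_1/M_0$ onto $M_j/M_{j-1}$, so the latter has length at most $h$. For
$1\le j\le q$, multiplication by $au^{q-j}$ induces a map
\begin{equation}\label{eq:iso}
 M_j/M_{j-1}\longrightarrow\m/I_1,
\end{equation}
which is surjective because it sends $u^j$ to $au^q$. By (1), it is an
isomorphism.

(4) Clearly $aM_j\subseteq aM_q\cap I_{q-j}$. Suppose that
$a\xi\in I_{q-j}$ with $\xi\in M_i\setminus M_{i-1}$ and $j<i\le q$. Then
$au^{q-i}\xi\in I_{i-j}\subseteq I_1$, contrary to the injectivity of
\eqref{eq:iso} for the index $i$.

(5) The cases $j=0,1$ are in Lemma~\ref{lem:basic}(1). For $2\le j\le q$,
assertion (3) and Lemma~\ref{lem:two}(2) give
\[
 1\ge\mu(M_j)-\mu(M_{j-1})=h-\delta(\m K^{j-1}).
\]
Since $\delta(\m K)=\delta(B)=h$, it suffices to show that
$\delta(\m K^i)<h$ for $i\ge2$. By (1), we have $\m K^i=\m L^i$, so
multiplication by $u$ gives surjections
\[
 \m K^2/\m K\longrightarrow\m K^3/\m K^2\longrightarrow
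 \m K^4/\m K^3\longrightarrow\cdots.
\]
If the first were injective, then $\m K=\m K^2:L$, and dualizing would give
$B=L(B:K)$. But $B:K$ is a proper ideal of $B$, since $\m K\ne\m$. As
$B\subseteq K^2\subseteq S$ and $S$ is integral over $B$, we have
$1\notin(B:K)S$. Thus the first map is not injective, which completes the
proof.
\end{proof}

We next apply Lemma~\ref{lem:two}(3) to an ideal generated by $a$ and one
further generator of $\m$.

\begin{proposition}\label{prop:bound}
If $v\le q+3$, then $r\le v+1-\max\{q,2\}$. If moreover equality holds,
$q\ge2$, and $B$ is local, then $\m=aK^q$.
\end{proposition}
\begin{proof}
Put $p=\max\{q,2\}$. If $\m=aM_q$, then $v=r+p-1$ by
Lemma~\ref{lem:chain}(5), and both assertions hold. Suppose that
$\m\ne aM_q$. By Lemma~\ref{lem:chain}(2), there is $z\in I_{q+1}$ with
$z\notin aM_q+\m^2$. The elements $a,au,\ldots,au^q,z$ are then linearly
independent in $\m/\m^2$. Put $\Phi=Ra+Rz\subseteq I_q$, so that
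$\mu(\Phi)=2$.

Let $j\in\{0,1\}$ and $N_j=\Phi M_j+aM_q\subseteq\m$. Since $q+2\ge v-1$,
the module $\m/N_j$ is cyclic, and $\mu(N_j)\le v$ by
Lemma~\ref{lem:basic}(3). As $aM_j\subseteq\Phi M_j\subseteq I_{q-j}$,
Lemma~\ref{lem:chain}(4) yields an exact sequence
\begin{equation}\label{eq:mv}
 0\longrightarrow aM_j\longrightarrow\Phi M_j\oplus aM_q
 \longrightarrow N_j\longrightarrow0.
\end{equation}
Counting generators by Lemma~\ref{lem:chain}(5), we obtain
\begin{equation}\label{eq:count}
 \mu(\Phi M_j)+(r+p-1)\le(r+1)+\mu(N_j)\le r+1+v.
\end{equation}
Thus $\mu(\Phi M_j)\le v+2-p$. Also $\mu(\Phi K)\le\mu(\Phi M_1)$, because
$\Phi K\subseteq\Phi M_1$ and $\m\Phi K=\m\Phi M_1$. Now
Lemma~\ref{lem:two}(3) gives
\[
 2r+2=\mu(\Phi B)+\mu(\Phi K)\le2(v+2-p),
\]
which is the asserted bound.

Assume that equality holds, that $q\ge2$, and that $B$ is local with maximal
ideal $\fkn$. We derive a contradiction. We have $\mu(\Phi B)=r+1$, and both
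inequalities in \eqref{eq:count} are equalities for $j=0$. Hence
\eqref{eq:mv} with $j=0$ stays exact after tensoring with $k$; that is,
\begin{equation}\label{eq:inj}
 aB/a\m\longrightarrow\Phi B/\Phi\m\ \oplus\ aK^q/a\m K^q
\end{equation}
is injective. The first component of this map is not surjective, since
$z\notin aB+\m^2$. Its source and target both have length $r+1$, so its
kernel is a nonzero $B$-module. Choose $w\in B\setminus\m$ with
$aw\in\Phi\m$ and $\fkn w\subseteq\m$. Since $B:K\subseteq\fkn$, we have
$w(B:K)\subseteq\m\subseteq K$, and so
\[
 w\in(B:K)^\vee=\m K^2\subseteq\m K^q.
\]
The class of $aw$ is then a nonzero element of the kernel of \eqref{eq:inj},
a contradiction.
\end{proof}

We now drop the assumptions made at the start of this section. The
faithfully flat extension $R\to R[X]_{\m R[X]}$ preserves $v$, $r$, $e$,
$\sigma(R)$, lengths, numbers of generators, and the property that $\m:\m$
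is local. Two finitely generated $R$-modules that become isomorphic after
this extension are isomorphic \cite[(2.5.8)]{EGA}. In the following two
proofs we may therefore assume that $k$ is infinite.

\begin{proof}[Proof of Theorem~\ref{thm:main}, $(1)\Rightarrow(2)$]
We have already noted that $r\ge2$. Suppose that $q\ge v-3$. If $K$ can be
chosen so that $\m/(R:K)$ is cyclic, apply Proposition~\ref{prop:bound}.
Otherwise Proposition~\ref{prop:choice} gives $q\le2$ and $r\le v-1$, which
is the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
We have $q\ge2$, since $v\ge3$. By Proposition~\ref{prop:choice}, we may
assume that $\m/I_1$ is cyclic; this does not affect $h$. Then (1) and (2)
follow from Lemmas~\ref{lem:u} and~\ref{lem:chain}. The chain
$R\supseteq\m\supseteq aK^q\supseteq aB\supseteq aR$ and
Lemma~\ref{lem:chain}(3) give
\[
 e=\ell(R/aR)=1+\ell(\m/aK^q)+qh+r.
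\]
To prove (3), it remains to see that $K^q\cong\m$ implies $\m=aK^q$. Write
$\m=bK^q$. Then $b\in\m$ and $bS=\m S$, so $(b)$ is a reduction of $\m$.
Hence $\ell(K^q/bK^q)=e=\ell(K^q/aK^q)$, and the inclusion
$aK^q\subseteq bK^q$ is an equality. The first assertion of (4) follows from
(2) and (3), and the second from Proposition~\ref{prop:bound}.
\end{proof}

\section{Numerical semigroup rings and sets of points}

Let $R=k[[H]]\subseteq k[[t]]$ be the ring of a numerical semigroup $H$ with
Frobenius number $F$. We take for $K$ the fractional ideal generated by the
monomials $t^n$ with $F-n\notin H$; see \cite[Example~(2.1.9)]{GW78}. The
case $q=v-2$ of the next statement is \cite[Conjecture~4.7]{HM26}.

\begin{corollary}\label{cor:semigroup}
Let $R=k[[H]]$ and $q=\sigma(R)$. Suppose that $q=v-2\ge2$ or $q=v-3\ge3$.
Then $2\le r\le v-q+1$, and
\[
 r=v-q+1\quad\Longleftrightarrow\quad K^q\cong\m
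 \quad\Longleftrightarrow\quad\m=t^eK^q.
\]
\end{corollary}
\begin{proof}
We have $v\le2q$, and $\m:\m$ is local because $k[[t]]$ is integral over it.
Theorems~\ref{thm:main} and~\ref{thm:structure}(4) give the bound and the
first equivalence. If $\m=bK^q$, then $b$ has order $e$. The monomial
fractional ideals $\m$ and $t^eK^q$ then have the same set of orders, so
they coincide.
\end{proof}

We turn to the existence assertion in Theorem~\ref{thm:main}. The triples
with $r=v-q+1$ and $q\ge2$ come from semigroups.

\begin{lemma}\label{lem:semigroup}
Let $2\le q\le v-1$ and $e=v+2$, and put
\[
 H=\{0\}\cup\{n\in\mathbb Z\mid n\ge e,\ n\ne e+q+1,\ n\ne e+q+2\}.
\]
Then $R=k[[H]]$ has embedding dimension $v$, type $v-q+1$, and
$\sigma(R)=q$.
\end{lemma}
\begin{proof}
The set $H$ is a semigroup, since $F=e+q+2<2e$. Its $v$ nonzero elements
below $2e$ generate it, because $2e+q+i=(e+i)+(e+q)$ for $i=1,2$. The orders
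of the elements of $K$ are $0$, $1$, and the integers $n\ge q+3$ other than
$F$. For $j\ge2$, the orders of the elements of $K^j$ are therefore
$0,1,\ldots,j$ and all $n\ge q+3$. Thus $\m=t^eK^q$, and $\tr(K^q)=\m$. For
$j>q$, we have $t^{q+1}\in K^j$ and $e+q+1\notin H$. Hence all elements of
the proper ideal $R:K^j$ have order greater than $e$, and
$t^e\notin\tr(K^j)$. Finally, the orders of the elements of
$\m K=t^eK^{q+1}$ are the integers $n\ge e$ other than $F$. So
$r=2+(e-q-3)=v-q+1$.
\end{proof}

The other triples come from finite sets of points. We describe their
canonical modules through linear relations among the points, as is usual in
the study of the Cayley--Bacharach property (cf.\ \cite{GKR93}). Fix an
infinite field $k$. A \emph{weighted set} is a finite set $Y\subseteq k^d$,
not contained in an affine hyperplane, together with a function
$\omega\colon Y\to k\setminus\{0\}$. The space $k^Y$ of functions on $Y$
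carries the nondegenerate form
\[
 \langle f,g\rangle=\sum_{y\in Y}\omega(y)f(y)g(y).
\]
Let $P_j(Y)\subseteq k^Y$ consist of the functions given by polynomials of
degree at most $j$, with $P_j(Y)=0$ for $j<0$. Given an integer $l\ge1$, put
\[
 C_j(Y)=P_{2l-j}(Y)^\perp\qquad(j\in\mathbb Z).
\]
Then $P_1(Y)C_j(Y)\subseteq C_{j+1}(Y)$. We say that $Y$ has \emph{defect
$m$ in degree $l$} if $C_j(Y)=P_j(Y)$ for all $j\ne l$, and $P_l(Y)$ is a
subspace of codimension $m$ in $C_l(Y)$.

A set $T\subseteq k$ of $n\ge2$ elements will always carry the weights
$\omega(\tau)=\prod_{\tau'\in T\setminus\{\tau\}}(\tau-\tau')^{-1}$. By
Lagrange interpolation, $\sum_\tau\omega(\tau)g(\tau)=0$ whenever
$\deg g\le n-2$. Comparing dimensions, we get
\begin{equation}\label{eq:lagrange}
 P_i(T)^\perp=P_{n-2-i}(T)\qquad(i\in\mathbb Z).
\end{equation}

We glue weighted sets by the operation known for matroids as the $2$-sum.
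Let $Y\subseteq k^d$ have defect $m$ in degree $l$, and let
$Y'\subseteq k^{d'}$ be any weighted set. Translate them so that both
contain the origin, and rescale the weights of $Y'$ so that
$\omega(0)+\omega'(0)=0$. Put
\[
 X=Y\mathbin{\#}Y'=\bigl((Y\setminus\{0\})\times\{0\}\bigr)\cup
 \bigl(\{0\}\times(Y'\setminus\{0\})\bigr)\subseteq k^{d+d'},
\]
with the inherited weights. For subspaces $N\subseteq k^Y$ and
$N'\subseteq k^{Y'}$, let $N\mathbin{\#}N'\subseteq k^X$ consist of the
restrictions of the pairs $(f,f')\in N\oplus N'$ with $f(0)=f'(0)$.

\begin{lemma}\label{lem:glue}
For all $j$, we have
\[
 P_j(X)=P_j(Y)\mathbin{\#}P_j(Y'),\qquad
 C_j(X)=C_j(Y)\mathbin{\#}C_j(Y').
\]
If $1\in N\subseteq1^\perp$, then
$\dim_k(N\mathbin{\#}N')=\dim_kN+\dim_kN'-1$. This applies to $N=P_1(Y)$,
$P_l(Y)$, and $C_l(Y)$. In particular, $\dim_kP_1(X)=d+d'+1$, so $X$ is a
weighted set.
\end{lemma}
\begin{proof}
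Polynomials $f$ on $k^d$ and $f'$ on $k^{d'}$ with the same constant term
are the restrictions of $f+f'-f(0)$. This gives the formula for $P_j(X)$.

Let $\varepsilon\in k^Y\oplus k^{Y'}$ be the function equal to $1$ at the
two origins and to $0$ elsewhere. Then $\varepsilon^\perp$ is defined by
$f(0)=f'(0)$, and restriction identifies $\varepsilon^\perp/k\varepsilon$
with $k^X$, compatibly with the forms. For $W=N\oplus N'$, we have
\[
 \bigl((W\cap\varepsilon^\perp)+k\varepsilon\bigr)^\perp
 =(W^\perp+k\varepsilon)\cap\varepsilon^\perp
 =(W^\perp\cap\varepsilon^\perp)+k\varepsilon.
\]
Hence $(N\mathbin{\#}N')^\perp=N^\perp\mathbin{\#}(N')^\perp$, which gives
the formula for $C_j(X)$. If $1\in N\subseteq1^\perp$, then
$W\not\subseteq\varepsilon^\perp$ and $\varepsilon\notin W$, and the
dimension formula follows. The three spaces listed satisfy this condition,
because $1\in C_0(Y)=P_{2l}(Y)^\perp$ and $1\in P_l(Y)$.
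\end{proof}

The next lemma is the source of large types. For $m\ge3$, its proof borrows
the device by which Berens, Schmid, and Xu \cite{BSX95} turn quadrature
formulas into cubature formulas for symmetric functions.

\begin{lemma}\label{lem:defect}
Let $m\ge0$ and $d\ge\min\{m+1,3\}$. Then some weighted set $Y\subseteq k^d$
has defect $m$ in some degree $l\ge1$.
\end{lemma}
\begin{proof}
By \eqref{eq:lagrange}, a set of $2l+2$ points in $k$ has defect $0$ in
degree $l$. By Lemma~\ref{lem:glue}, gluing it to $Y$ increases $d$ by one
and preserves the defect. We may thus assume that $d=\min\{m+1,3\}$. Write
$P_j=P_j(Y)$ and $C_j=C_j(Y)$. It suffices to find $Y$ and $l\ge1$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item no nonzero polynomial of degree at most $l$ vanishes on $Y$;
\item $C_{l-1}=P_{l-1}$ and $|Y|-2\dim_kP_l=m$.
\end{enumerate}
Indeed, (b) gives $\langle1,P_{2l}\rangle=0$, so $P_j\subseteq C_j$ for all
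$j$, and $\dim_kC_l/P_l=m$. Suppose that $C_j=P_j$ for some $j\le l-1$, and
let $g\in C_{j-1}$. Both $g$ and its product with a coordinate function lie
in $P_j$, so (a) shows that $g\in P_{j-1}$. Hence $C_j=P_j$ for all $j<l$.
Taking orthogonal complements gives the same equality for $j>l$.

For $m=0,1,2$, let $l=1$ and let $Z$ be $k$, $k^2$, or the quadric
$y_3=y_1y_2$ in $k^3$, respectively. The polynomials of degree at most two
define a space of functions on $Z$ of dimension $3m+3$. Let $Y$ consist of
$3m+4$ general points of $Z$. Any $3m+3$ of them impose independent
conditions on this space. Therefore (a) holds, and the evaluations at the
points of $Y$ satisfy a linear relation which is unique up to a scalar and
has no zero coefficient. Take its coefficients as weights. Then
$C_0=P_2^\perp=P_0$ and $|Y|-2\dim_kP_1=3m+4-2(m+2)=m$.

For $m\ge3$, let $l=m-2$. Choose disjoint sets $T_1,T_2\subseteq k$ with
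$m+2$ and $m$ elements, and let $\omega$ be the weight function of
$T=T_1\cup T_2$. Let $s=(s_1,s_2,s_3)$ be the elementary symmetric
polynomials in three variables, and let $\Delta$ be the Vandermonde
determinant. Let $Y\subseteq k^3$ consist of the points
$s(\tau_1,\tau_2,\tau_3)$, where $\{\tau_1,\tau_2,\tau_3\}$ runs over the
three-element subsets of $T_1$ and those of $T_2$. Give such a point the
weight $\Delta(\tau_1,\tau_2,\tau_3)^2\omega(\tau_1)\omega(\tau_2)\omega(\tau_3)$.
Then $|Y|=\binom{m+2}3+\binom m3$.

Suppose that a polynomial $f$ of degree at most $l+1=m-1$ vanishes on $Y$.
Then $\Delta\cdot f(s)$ has degree at most $m+1$ in each variable and
vanishes on $T_1^3$, so $f=0$. This proves (a), and shows that
$\dim_kP_j=\binom{j+3}3$ for $0\le j\le l+1$.

By \eqref{eq:lagrange}, we have $\sum_{T_1}\omega g=-\sum_{T_2}\omega g$
whenever $\deg g\le2m$. If $\deg f\le2l$, then $G=\Delta^2f(s)$ has degree
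at most $2m$ in each variable. Applying the preceding identity to each of
the three variables, we obtain
\[
 \sum_{(\tau_1,\tau_2,\tau_3)\in T_1^3\cup T_2^3}
 \omega(\tau_1)\omega(\tau_2)\omega(\tau_3)\,G(\tau_1,\tau_2,\tau_3)=0.
\]
The left-hand side is $6\langle1,f\rangle$. When $f$ is a monomial and the
elements of $T$ are treated as indeterminates, this identity holds in a
localization of a polynomial ring over $\mathbb Z$, where $6$ can be
cancelled. Hence $\langle1,f\rangle=0$ in every characteristic, and
$P_{l-1}\subseteq C_{l-1}$. Both spaces have dimension
$\binom m3=|Y|-\dim_kP_{l+1}$, so they are equal. Finally,
\[
 |Y|-2\dim_kP_l=\binom{m+2}3+\binom m3-2\binom{m+1}3=m.\qedhere
\]
\end{proof}

To prescribe $\sigma(R)$, we glue $Y$ to a set of points on a rational
normal curve of degree $q$.

\begin{proposition}\label{prop:points}
Let $q\ge1$, $m\ge0$, and $d\ge\min\{m+1,3\}$. There is a reduced ring $R$
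as in Notation~\ref{not:base}, with residue field $k$, such that
$v=d+q+1$, $r=m+2$, and $\sigma(R)=q$.
\end{proposition}
\begin{proof}
Take $Y\subseteq k^d$ of defect $m$ in degree $l$, with $0\in Y$. Choose
$T\subseteq k$ with $0\in T$ and $|T|=2lq+3$, and identify it with the
weighted set $Y'=\{(\tau,\tau^2,\ldots,\tau^q)\mid\tau\in T\}$. Then
$P_j(Y')=P_{jq}(T)$, and \eqref{eq:lagrange} gives $C_j(Y')=P_{jq+1}(T)$.
Let $X=Y\mathbin{\#}Y'$, and put
\[
 A=\bigoplus_{j\ge0}P_j(X)t^j,\qquad
 \Omega=\bigoplus_{j\in\mathbb Z}C_j(X)t^j\ \subseteq\ k^X[t,t^{-1}].
\]
The ring $A$ is the homogeneous coordinate ring of $X$ in
$\mathbb P^{d+q}$. It is reduced of dimension one, and $\dim_kA_1=d+q+1$.
The component of degree $i$ of $H^1_{A_+}(A)=A[t^{-1}]/A$ is $k^X/P_i(X)$,
whose dual is $P_i(X)^\perp$. Hence $\Omega$ is the graded canonical module
of $A$, up to a shift.

By Lemma~\ref{lem:glue}, $C_j(X)=C_j(Y)\mathbin{\#}P_{jq+1}(T)$. For $j<0$
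this is zero, since $C_j(Y)=0$ and $P_{jq+1}(T)$ consists of constants. Thus
$A\subseteq\Omega\subseteq k^X[t]$, and $k^X[t]$ is integral over $A$. The
localizations $R$ and $K$ of $A$ and $\Omega$ at $A_+$ therefore satisfy
Notation~\ref{not:base}, with $v=d+q+1$.

Let $y_1,\ldots,y_d,u,u^2,\ldots,u^q$ be the coordinate functions on $X$.
For $j\ge0$, the component of degree $j$ of $A+Au$ is
$\bigl(P_j(Y)\mathbin{\#}P_{jq+1}(T)\bigr)t^j$. By Lemma~\ref{lem:glue},
$\Omega/(A+Au)$ is concentrated in degree $l$ and has dimension $m$. Choose
a basis $w_1,\ldots,w_m$ of $C_l(Y)$ modulo $P_l(Y)$ with $w_i(0)=0$, and
view each $w_i$ as a function on $X$ that vanishes on $Y'\setminus\{0\}$.
Then $1,u,w_1t^l,\ldots,w_mt^l$ minimally generate $\Omega$. So $r=m+2$.

Let $\fkp=(y_1t,\ldots,y_dt)\subseteq A$. Then $u\fkp=0$. The functions in
$w_iP_1(Y)$ lie in $C_{l+1}(Y)=P_{l+1}(Y)$ and vanish at the origin, so
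$w_it^lA_+\subseteq\fkp$. It follows that $\fkp\Omega=\fkp$ and
\[
 (tA+\fkp)\Omega^q=(t,ut,\ldots,u^qt)+\fkp=A_+.
\]
Hence $\tr(K^q)\supseteq\m$.

Let $j>q$. The ideal $A:\Omega^j$ is graded and contained in $A_+$. Let $ft$
be one of its elements of degree one. On $T\setminus\{0\}$, the function $f$
is given by a polynomial $g(u)$ of degree at most $q$. If $g\ne0$, then
$fu^{q+1-\deg g}\in P_1(X)$. This produces a polynomial of degree $q+1$ with
$2lq+2>q+1$ roots, which is impossible. Thus all elements of degree one in
$(A:\Omega^j)\Omega^j$ vanish on $T\setminus\{0\}$, and $t\notin\tr(K^j)$.
Therefore $\sigma(R)=q$.
\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{thm:main}]
Assume (2), and put $d=v-q-1$ and $m=r-2$. If $d\ge\min\{m+1,3\}$, apply
Proposition~\ref{prop:points}. Otherwise $q\ge v-3$ and $r\ge v-q+1$.
Condition (2) then forces $r=v-q+1$ and $2\le q\le v-1$, so
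Lemma~\ref{lem:semigroup} applies.
\end{proof}

The following examples show that the hypotheses $v\le2q$ and ``$\m:\m$ is
local'' in Theorem~\ref{thm:structure} are needed.

\begin{example}\label{ex:range}
Let $q\ge2$, $H=\langle2q+4,2q+5,\ldots,4q+4\rangle$, and $R=k[[H]]$, so
that $v=2q+1$. By the formulas for arithmetic progressions in
\cite[Lemma~4.1 and Proposition~4.3]{HM26}, we have $K=R+Rt+Rt^2$, $r=3$,
and $\sigma(R)=q$. Moreover $\m=t^eK^q$, so $\mu(K^q)=2q+1>r+q-1$. Thus
assertions (2) and (4) of Theorem~\ref{thm:structure} fail for $v=2q+1$.
\end{example}

\begin{example}
Let $k$ be infinite and $q\ge3$. Let $R_0$ be the ring of
Lemma~\ref{lem:semigroup} with embedding dimension $q+1$, and let
$R_1=k[[t^3,t^4]]$. We use subscripts for the objects attached to these
rings. The fiber product $R=R_0\times_kR_1$ is complete and reduced, so it
satisfies Notation~\ref{not:base} by \cite[Section~2]{GMP13}. We have
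$\m=\m_0\times\m_1$ and $B=B_0\times B_1$. Hence $v=q+3$ and
$r=\ell(B/\m)-1=4$. Since $KB\cong\Hom_R(\m,K)\cong K_0B_0\times B_1$, we
get
\[
 K^j\cong K_0^j\times B_1,\qquad
 \tr(K^j)=(\m:K^j)K^j=\tr(K_0^j)\times\m_1\qquad(j\ge2).
\]
Thus $\sigma(R)=q=v-3$ and $r=v-q+1$. However, $K^q\not\cong\m$, because
$\m_1$ is not a cyclic module over $B_1=k[[t^3,t^4,t^5]]$.
\end{example}

The rings in Proposition~\ref{prop:points} have many branches, so
Theorem~\ref{thm:main} does not say which triples come from semigroups. The
inequality $r\le v-\sigma(R)+1$ does fail for some numerical semigroup
rings: Moscariello and Strazzanti \cite[Section~2]{MS21} give one with
$v=6$, $r=9$, and $1\le\sigma(R)<\infty$. Part of \cite[Question~4.2]{MS21}
asks whether $r\le4$ for such rings when $v=5$. Theorem~\ref{thm:main} gives
an affirmative answer when $\sigma(R)\ge2$, and shows that the remaining
case $\sigma(R)=1$ cannot be settled affirmatively without using the
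semigroup structure.

\begin{question}
Does every numerical semigroup ring with $\sigma(R)=v-4\ge1$ satisfy
$r\le v+1-\max\{\sigma(R),2\}$?
\end{question}

\end{document}
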